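# Coinductive types with symmetries cannot be constructed in homotopy type theory or in topos logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the final coalgebra of the finite powerset functor cannot be constructed in predicative homotopy type theory, and that it does not exist in the free topos with natural numbers object. The same holds for finite multisets, cyclic lists and unordered binary trees. Among functors $\sum_{i<r}X^{m_i}/G_i$, only the polynomial ones and those with $F1=1$ have final coalgebras in either foundation. In homotopy type theory, even bisimilarity on finitely branching graphs with vertex set $\mathbb N$ cannot be shown to be small. This answers negatively a question of Gylterud, Stenholm and Veltri.

## 1. Introduction

Ghani, Johann and Fumex [7] removed the restriction to polynomial functors from the Hermida–Jacobs theory of coinduction [9]. In any model with suitable quotients, they give a sound coinduction rule for every functor *that has a final coalgebra*. Their main example is the finite powerset functor $\mathcal P_{\rm fin}$, and they propose bringing such rules to Agda and Coq. This leaves a prior question: do these coinductive types exist in constructive foundations?

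### Previous results

Classically, finitary set functors have final coalgebras [1, 4, 23]. Polynomial functors have them in every topos with natural numbers object [5] and in homotopy type theory [2]. Beyond polynomial functors, the best results known to me are these.

- Veltri [22] constructs the final $\mathcal P_{\rm fin}$-coalgebra from the axiom of choice, from countable choice together with the omniscience principle LLPO, or from the primitive coinductive types of Cubical Agda. He also gives a setoid version.
- Joram and Veltri [11] show that some particular constructions for finite multisets require weak forms of excluded middle.
- Kristensen, Møgelberg and Vezzosi [12] obtain such final coalgebras by adding clocks to cubical type theory.
- Gylterud, Stenholm and Veltri [8] construct a terminal coalgebra for the powerset functor restricted to a universe, assuming propositional resizing. They leave open whether it exists without resizing. They also note that it is unclear whether the results obtained with clocks can be replicated in homotopy type theory.

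These results do not exclude some other construction. The non-existence results of Blass [6] and Lumsdaine–Shulman [14] concern infinitary inductive types.

### New results

Let $\mathsf H$ be Martin-Löf type theory with $\Sigma$, $\Pi$, identity types, finite sums, $1$, $\mathbb N$, W-types, pushouts, function extensionality, and univalent Tarski universes $\mathcal U_0,\mathcal U_1,\dots$. Each universe contains the previous one and all its types. Each is closed under the type formers, where for W-types and pushouts closure is meant up to equivalence. Truncations and set quotients are definable [17]. Fix $n$, and call a type *small* if it is equivalent to one in $\mathcal U_n$.

**Definition.** Let $F$ be an endofunctor on small sets, or on a topos. A *symmetry* of $F$ consists of natural maps $\sigma:X^m\to FX$ and $\tau:X^{m'}\to FX$, with $m,m'$ finite, and a permutation $g\ne 1$ of $\{1,\dots,m\}$, such that in the internal logic:

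- **(S1)** $\sigma(x\circ g)=\sigma(x)$;
- **(S2)** if $\sigma(x)=\sigma(y)$, then each $x_i$ equals some $y_j$;
- **(S3)** $\sigma(x)\neq\tau(y)$.

After reindexing we assume $g(1)\neq1$. For Kuratowski-finite subsets or finite multisets, take $\sigma(x,y)=\{x,y\}$ and $\tau=\emptyset$. Cyclic lists and $1+X^2/S_2$ are similar.

Let $\mathbb T$ be the set of finite binary words, with empty word $\varepsilon$. For $f:\mathbb T\times\mathbb N\to2$, define an operator on predicates on $\mathbb T$ by
$$\Phi_f(P)(t)\;=\;(\forall k.\ f(t,k)=0)\ \wedge\ (P(t0)\vee P(t1)).$$
Logical connectives are propositionally truncated. We call $P$ *post-fixed* if $P\subseteq\Phi_f(P)$.

**Theorem A.** For every $n$, the theory $\mathsf H$ proves none of the following.

1. Every $\Phi_f$ has a greatest small post-fixed predicate.
2. $F$ has a final coalgebra among small sets, where $F$ is any given functor with a symmetry.
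3. Every finitely branching graph $\mathbb N\to\mathrm{List}\,\mathbb N$ has a greatest small bisimulation.
4. The restricted powerset functor $X\mapsto\sum_{A:\mathcal U_n}(A\hookrightarrow X)$ has a terminal coalgebra, in any given universe.

**Theorem B.** In the free topos with natural numbers object, no functor with a symmetry has a final coalgebra.

**Corollary C.** Let $FX=\sum_{i<r}X^{m_i}/G_i$, where $r$ is finite and $G_i\le S_{m_i}$. The following are equivalent.

1. $\mathsf H$ proves that $F$ has a final coalgebra among small sets.
2. $F$ has a final coalgebra in every topos with natural numbers object.
3. All $G_i$ are trivial, or $r=1$.

Theorem A allows univalence but not impredicativity, and Theorem B allows the reverse. Together the two principles do suffice for $\mathcal P_{\rm fin}$ (Proposition 10).

The metatheory is ZFC with a proper class of inaccessibles, which are needed only to interpret universes.

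## 2. From final coalgebras to a coinductive predicate

This section is carried out in $\mathsf H$. Lemma 1 also holds in any topos.

**Lemma 1.** Let $Y$ have an $m$-ary operation $\sigma$ with $m\ge2$, an element $c$, and an equivalence relation $\sim$. Suppose that $c\not\sim\sigma(x)$ for all $x$, and that $\sigma(x)\sim\sigma(y)$ implies $\forall i\exists j.\ x_i\sim y_j$. Put
$$sx=\sigma(x,\dots,x),\qquad ex=\sigma(c,sx,\dots,sx),\qquad\langle x,y\rangle=\sigma(ex,sy,\dots,sy).$$
Then $ex\not\sim sy$, and $s$, $e$ and $\langle-,-\rangle$ reflect $\sim$ in each argument.

*Proof.* The claim for $s$ is immediate. If $ex\sim sy$, then $c\sim y\sim sx$, which is impossible. If $ex\sim ey$, then $sx\sim c$ or $sx\sim sy$, so $x\sim y$. If $\langle x,y\rangle\sim\langle x',y'\rangle$, then $ex\sim ex'$ and $sy\sim sy'$, because no value of $e$ is related to a value of $s$. ∎

A *congruence* on a small coalgebra is the kernel of a morphism to a small coalgebra.

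**Proposition 2.** Let $F$ have a symmetry. For each $f$ there is an $F$-coalgebra $(Y,\xi)$ with $Y\cong\mathbb N$ such that, if $Y$ has a greatest congruence, then $\Phi_f$ has a greatest small post-fixed predicate.

*Proof.* Let $Y$ be the set of terms built by formal operations $\underline\sigma,\underline\tau$ from variables $c,z,z_{t,k},a_t,b_t$, where $t\in\mathbb T$ and $k\in\mathbb N$. Define $s$, $e$ and $\langle-,-\rangle$ using $\underline\sigma$. For each $t$, form the $m$-tuples
$$u=(a_{t0},b_{t0},\dots,b_{t0}),\qquad v=(a_{t1},b_{t1},\dots,b_{t1})$$
and the terms
$$l_t=\underline\sigma\big(\langle u_i,v_i\rangle\big)_{i\le m},\qquad r_t=\underline\sigma\big(\langle u_i,v_{g(i)}\rangle\big)_{i\le m}.$$
This is a version of the disjunction gadget familiar from hardness proofs for bisimilarity [3]. Give each variable a *body*:
$$c:=\underline\tau(c,\dots,c),\qquad z:=sz,\qquad a_t:=\langle z_{t,0},l_t\rangle,\qquad b_t:=\langle z,r_t\rangle.$$
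The body of $z_{t,k}$ is $sz_{t,k+1}$ if $f(t,k)=0$, and $\underline\tau(c,\dots,c)$ otherwise. Define $\xi(\underline\sigma(y))=\sigma(y)$ and $\xi(\underline\tau(y))=\tau(y)$, and let $\xi$ take the same value on a variable as on its body.

*Each morphism gives a post-fixed predicate.* Let $h$ be a morphism from $Y$ to a small coalgebra. Write $y\sim y'$ if $Fh(\xi y)=Fh(\xi y')$. This small equivalence relation contains $\ker h$ and relates each variable to its body. By (S2) and (S3), Lemma 1 applies. Put $Q_h(t)=(a_t\sim b_t)$.

Suppose $Q_h(t)$. Then $z_{t,0}\sim z$ and $l_t\sim r_t$. If $z_{t,k}\sim z$, then $f(t,k)=0$, since otherwise $c\sim sz$; hence also $z_{t,k+1}\sim z$. So $f(t,k)=0$ for all $k$. Next, $l_t\sim r_t$ gives
$$\langle a_{t0},a_{t1}\rangle\sim\langle u_j,v_{g(j)}\rangle\quad\text{for some }j.$$
If $j\neq1$, then $a_{t0}\sim b_{t0}$. If $j=1$, then $a_{t1}\sim b_{t1}$. Thus $Q_h$ is post-fixed.

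*Each post-fixed predicate gives a congruence.* Let $P$ be small and post-fixed. Let $\approx$ be the least equivalence relation that is compatible with $\underline\sigma,\underline\tau$ and satisfies

- $\underline\sigma(y\circ g)\approx\underline\sigma(y)$;
- $a_t\approx b_t$ and $z_{t,k}\approx z$ whenever $P(t)$.

It is defined by finite derivations, so it is small.

If $P(t1)$, all $v_i$ are equivalent, so $l_t\approx r_t$. If $P(t0)$, all $u_i$ are equivalent, so $r_t\approx\underline\sigma(\langle u_{g(i)},v_{g(i)}\rangle)_i\approx l_t$. Hence $P(t)$ implies $l_t\approx r_t$.

Let $q:Y\to Y/{\approx}$ be the quotient map. The pairs $y\approx y'$ with $Fq(\xi y)=Fq(\xi y')$ form a compatible equivalence relation. It contains the generators of the first kind by (S1). It contains those of the second kind because the two bodies have head $\underline\sigma$ and $\approx$-equivalent arguments. So $\xi$ descends to $Y/{\approx}$, and $\approx$ is a congruence.

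If $\ker h$ is the greatest congruence, it contains $\approx$, and so $P\subseteq Q_h$. ∎

**Each of A(2), A(3), A(4) implies A(1).** For (2), the kernel of the morphism to a final coalgebra is the greatest congruence. For (3), take $F=\mathcal P_{\rm fin}$. Its congruences are the small bisimulation equivalences, and a greatest small bisimulation is an equivalence.

For (4), let $V$ be terminal. Then every small graph has a unique *decoration*: a map $d$ to $V$ such that the members of $d(y)$ are exactly the values of $d$ on the successors of $y$. Decorate the $\mathcal P_{\rm fin}$-coalgebra $Y$, and also $Y$ with a new vertex pointing to all of $Y$. The latter decoration shows that $d$ factors through an embedding $A\hookrightarrow V$ with $A$ small. Thus $\|dy=dy'\|$ is a small bisimulation equivalence. By uniqueness, $d$ factors through every morphism from $Y$ to a small coalgebra. So this relation is the greatest congruence.

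It remains to give a model of $\mathsf H$ that does not validate A(1).

## 3. The site

Our model is a sheaf $\infty$-topos with smaller universes than usual. Its points carry ordinal ranks, and a type in a universe sees only boundedly many ranks. The greatest fixed point of $\Phi_f$ will need all of them.

Fix inaccessibles $\kappa_0<\dots<\kappa_n=\kappa$. Adjoin to $\kappa$ a greatest element $\infty$, with $\infty+k=\infty$ for $k\in\mathbb N$. Let
$$X=\big((\kappa\cup\{\infty\})\times\mathbb T\big)\cup\{\eta\}.$$
Order $X$ so that $\eta$ is greatest and
$$(\alpha,s)\le(\beta,t)\iff s\text{ is a prefix of }t\text{ and }\alpha\le\beta+(|t|-|s|).$$
This is a partial order with binary meets. If $u$ is the longest common prefix of $s$ and $t$, then
$$(\alpha,s)\wedge(\beta,t)=\big(\min\{\alpha+(|s|-|u|),\ \beta+(|t|-|u|)\},\ u\big).$$
In particular,
$$(\alpha,t0)\wedge(\alpha,t1)=(\alpha+1,t).\tag{1}$$
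Call a subset of $X$ *closed* if it is a finite union of principal downsets ${\downarrow}x$.

Let $N=\{\zeta_{t,k}:t\in\mathbb T,\ k\in\mathbb N\}$ be a set of new points, and put $Z=X\sqcup N$. Let $\pi:Z\to X$ fix $X$ and send $\zeta_{t,k}$ to $(0,t)$. Define
$$L=\{U\subseteq Z:\ X\setminus U\text{ is closed, and }U\text{ differs finitely from }\pi^{-1}(U\cap X)\}.$$
This is a sublattice of the power set of $Z$ containing $\emptyset$ and $Z$.

A *support* is a set of one of the forms
$$M_\beta=\{\eta\}\cup(\beta\times\mathbb T),\qquad M_\beta^\infty=M_\beta\cup(\{\infty\}\times\mathbb T),$$
where $\beta<\kappa$ is a nonzero limit ordinal. For a support $M$:

- $M^+$ is obtained by replacing $\beta$ with $\beta+\omega$;
- the *$M$-trace* of $U\in L$ is $U\cap(M\cup N)$;
- $L_M$ consists of those $U\in L$ for which $X\setminus U$ is a finite union of sets ${\downarrow}x$ with $x\in M$.

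Supports are closed under meets. So $L_M$ is a sublattice, of cardinality $|M|$.

**Lemma 3.** Let $U,U'\in L$.

(a) If $W\in L_M$ contains the $M$-trace of $U$, then $U\subseteq W$.

(b) $U$ is contained in some $U^+\in L_{M^+}$ with the same $M$-trace.

(c) If $U\cap U'\subseteq W''\in L_M$, there are $W\supseteq U$ and $W'\supseteq U'$ in $L_M$ with $W\cap W'\subseteq W''$.

*Proof.* (a) A point of $U\setminus W$ would lie in $X$, below some $x\in M\setminus W$. Since $U\cap X$ is upward closed, $x$ would be in the trace, a contradiction.

For the other parts, note the following. If $C\subseteq X\setminus U$ is closed and contains every point $(0,t)$ of $X\setminus U$, then $U\cup(X\setminus C)\in L$.

(b) Take finitely many generators of $X\setminus U$. Replace each generator $(\alpha,t)\notin M$ by $(\beta,t)$, where $\beta$ is the index of $M$. The new generators give a closed set $C\subseteq X\setminus U$ with the same points in $M$. Put $U^+=U\cup(X\setminus C)$.

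(c) Write $X\setminus W''=\bigcup_i{\downarrow}x_i$ with $x_i\in M$. If $U\cap X=\emptyset$, put $W=U$. Otherwise $U$ omits only finitely many points $(0,t)$. Let $C$ be generated by these points and by the $x_i\notin U$, and put $W=U\cup(X\setminus C)$. Define $W'$ in the same way. Each $x_i$ is omitted by $W$ or by $W'$, and $W\cap W'\cap N=U\cap U'\cap N$. ∎

## 4. The universes

Let $\mathcal E$ be the $\infty$-topos of sheaves of spaces on $L$ for the topology of finite covers [15]. A presheaf $A$ is a sheaf exactly when $A(\emptyset)$ is contractible and
$$A(U\cup U')\simeq A(U)\times_{A(U\cap U')}A(U').\tag{2}$$
Consequently limits and filtered colimits are computed pointwise, and representables are compact. A *sheaf on $U$* is an object of $\mathcal E/U$, or equivalently a sheaf on $\{V\in L:V\subseteq U\}$.

Call a sheaf $A$ on $U$ *$M$-determined* if $A(V')\to A(V)$ is an equivalence whenever $V\subseteq V'\subseteq U$ have the same $M$-trace. This condition is preserved by limits, as for the modal types of [18]. The main point is that colimits enlarge the support only slightly.

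**Lemma 4.** Let $\lambda$ be inaccessible and $|M|<\lambda$. Let $\mathcal C$ be the class of $M$-determined sheaves on $U$ with $\lambda$-small values.

(a) Each $A\in\mathcal C$ is a $\lambda$-small colimit of representables $W\cap U$ with $W\in L_{M^+}$. Every section of $A$ is a restriction of one of the colimit maps $W\cap U\to A$.

(b) The colimit of a $\lambda$-small diagram in $\mathcal C$ is $M^+$-determined and has $\lambda$-small values.

*Proof.* First let $U=Z$. Let $i:L_{M^+}\to L$ be the inclusion. Left Kan extension of presheaves is given by the filtered colimit
$$(i_!B)(V)=\operatorname*{colim}_{V\subseteq W\in L_{M^+}}B(W).$$

We claim that $i_!$ sends sheaves to sheaves. Clearly $(i_!B)(\emptyset)=B(\emptyset)$. Given $V,V'$, consider the pairs $W\supseteq V$, $W'\supseteq V'$ in $L_{M^+}$, directed by reverse inclusion. The sets $W$, $W'$, $W\cup W'$ and $W\cap W'$ are cofinal in the index sets for $V$, $V'$, $V\cup V'$ and $V\cap V'$ respectively. For the last, this is Lemma 3(c). Filtered colimits commute with pullbacks, so (2) holds for $i_!B$.

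Thus $i_!$ is a fully faithful left adjoint to the restriction functor $i^*:\mathcal E\to\mathrm{Sh}(L_{M^+})$. By Lemma 3(a), every $i_!B$ is $M^+$-determined.

If $A$ is $M$-determined, the counit $i_!i^*A\to A$ is an equivalence. Indeed, by Lemma 3(b), the indices $W\subseteq V^+$ are cofinal in the colimit at $V$, and for these $A(W)\to A(V)$ is an equivalence.

For (a), write $i^*A$ as the colimit of representables over its category of elements, which is $\lambda$-small, and apply $i_!$. The claim about sections follows from the formula for $i_!$.

For (b), we have $\operatorname{colim}A_d\simeq i_!(\operatorname{colim}i^*A_d)$. Sheafification on $L_{M^+}$ is computed by the small object argument for fewer than $\lambda$ maps between compact presheaves, so it preserves $\lambda$-smallness of values. So does $i_!$.

For general $U$, extend $A$ functorially to $Z$ by $\bar A(V)=A(V\cap U)$. This preserves both hypotheses. Apply the case $U=Z$ and restrict to $U$, using that restriction preserves colimits. ∎

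Put $o=(\infty,\varepsilon)$. For $j\le n$, the supports *$j$-allowed on $U$* are:

- all $M_\beta$ with $\beta<\kappa_j$;
- in addition, if $j=n$ and $o\notin U$, all $M_\beta^\infty$ with $\beta<\kappa$.

If $M$ is $j$-allowed, so is $M^+$. Any family of fewer than $\kappa_j$ such supports is contained in a single one.

Call a sheaf on $U$ *$j$-bounded* if it has $\kappa_j$-small values and is determined by a support $j$-allowed on $U$.

**Lemma 5.** Being $j$-bounded is stable under restriction and is a local property.

*Proof.* Stability is clear. Let $U=U_1\cup U_2$, and suppose $A$ is $j$-bounded on $U_1$ and on $U_2$. By (2), its values are $\kappa_j$-small. Unless $j=n$ and $o\in U$, the same supports are allowed on all three sets, and (2) finishes the proof.

So suppose $j=n$ and $o\in U_1$. Then $U_1$ contains $\eta$ and every $(\infty,t)$. Hence we can choose $\beta<\kappa$ such that $X\setminus U_1\subseteq M_\beta$ and $A|_{U_1}$ is $M_\beta$-determined. If $V\subseteq V'\subseteq U$ have the same $M_\beta$-trace, then $V'=V\cup(V'\cap U_1)$. By (2), $A(V')\to A(V)$ is a pullback of the equivalence $A(V'\cap U_1)\to A(V\cap U_1)$. ∎

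**Lemma 6.** The $j$-bounded sheaves on $U$ are closed under $\kappa_j$-small limits and colimits. Moreover, let $A$ be $j$-bounded on $U$. Let $B\to A$ be a map whose pullback $B_a$ along every section $a:V\to A$ is $j$-bounded on $V$. Then $\Pi_AB$, $\Sigma_AB$ and the W-type of $B\to A$ are $j$-bounded on $U$.

*Proof.* Limits are pointwise, and colimits are covered by Lemma 4(b).

Let $A$ be determined by the allowed support $M$. By Lemma 4(a), it is the colimit of a $\kappa_j$-small diagram of sections $a:W_a\cap U\to A$ with $W_a\in L_{M^+}$.

Each of these $B_a$ is determined by a support *allowed on $U$*. This needs an argument only when $j=n$, $o\in U$ and $o\notin W_a$. In that case the only element of $M^+$ above $o$ is $\eta$. So $W_a\subseteq N$, and every sheaf on a subset of $N$ is determined by every support.

Choose one support $M'\supseteq M^+$, allowed on $U$, that determines all these $B_a$.

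*Products.* We have
$$(\Pi_AB)(V)=\lim_a B_a(W_a\cap V).$$
This sheaf is $M'$-determined and has $\kappa_j$-small values.

*Sums.* By universality of colimits, $\Sigma_AB=\operatorname{colim}_aB_a$, where $B_a$ is regarded as an object over $U$. As such, its value at $V$ is $B_a(V)$ if $V\subseteq W_a$, and is empty otherwise. By Lemma 3(a) it is $M'$-determined. So the colimit is $j$-bounded.

*W-types.* The functor $\Psi C=\Sigma_{a:A}C^{B_a}$ preserves monomorphisms. By the previous two cases it preserves $j$-bounded sheaves.

By Lemma 4(a), there is a regular $\mu<\kappa_j$ such that each $B_a$ in our diagram is a $\mu$-small colimit of representables. The same then holds for their restrictions, and hence for $B_a$ with $a$ any section of $A$. All these objects are therefore $\mu$-compact. The fibre of $(\Psi C)(V)\to A(V)$ over $a$ is $\mathrm{Map}(B_a,C)$, so $\Psi$ preserves $\mu$-filtered colimits.

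Define subobjects of the W-type by $C_0=0$, $C_{\alpha+1}=\Psi C_\alpha$, and colimits at limit stages. Then $C_\mu$ is $j$-bounded and closed under the constructor. By W-induction it is the whole W-type. ∎

We now use Shulman's theorem [20], with [14] for pushouts and W-types. It says that every Grothendieck $\infty$-topos has a presentation interpreting the type formers of $\mathsf H$. Moreover, for any increasing sequence of sufficiently large inaccessibles $\lambda_j$, there are univalent universes $\mathcal A_j$ classifying the relatively $\lambda_j$-compact maps. These classes of maps are closed under pushouts and W-types. Take $\lambda_0>\kappa$. The sections of $\mathcal A_j$ over $U$ are then the sheaves on $U$ with $\lambda_j$-small values.

For $j\le n$, Lemma 5 says that the $j$-bounded sheaves form a subobject of $\mathcal A_j$, that is, a family of propositions $\mathrm{Bd}_j$. Put
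$$\mathcal V_j=\sum_{A:\mathcal A_j}\mathrm{Bd}_j(A)\quad(j\le n),\qquad\mathcal V_j=\mathcal A_j\quad(j>n),$$
with decoding inherited from $\mathcal A_j$.

**Proposition 7.** Interpreting $\mathcal U_j$ as $\mathcal V_j$ gives a model of $\mathsf H$.

*Proof.* A subuniverse defined by a proposition is univalent. Closure of $\mathrm{Bd}_j$ under a type former is a proposition, so it can be checked at each stage $U\in L$. Lemma 6 does this: $1$ and identity types are limits, while finite sums, $\mathbb N$ and pushouts are colimits. The code operations of $\mathcal A_j$ therefore lift to $\mathcal V_j$, with the same decoding equations. Also, for $j<n$, every $j$-bounded sheaf is $(j+1)$-bounded.

It remains to show that $\mathcal V_j$ itself is $(j+1)$-bounded when $j<n$. In this case every $j$-bounded sheaf $A$ is a restriction of the global $j$-bounded sheaf $\bar A$. By Lemma 4(a), there are fewer than $\kappa_{j+1}$ of the latter up to equivalence. So a constant $(j+1)$-bounded sheaf covers $\mathcal V_j$.

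By univalence, the identity types of $\mathcal V_j$ are $j$-bounded. Hence the Čech nerve of this cover consists of $(j+1)$-bounded sheaves. Its colimit $\mathcal V_j$ is therefore $(j+1)$-bounded. ∎

## 5. Proof of Theorem A

Each $\{\zeta_{t,k}\}$ is a complemented element of $L$. Define a global map $f:\mathbb T\times\mathbb N\to2$ by giving "$f(t,k)=1$" this truth value. Then $W\in L$ forces $\forall k.\,f(t,k)=0$ exactly when $W$ contains no $\zeta_{t,k}$.

Put
$$P_t=Z\setminus\pi^{-1}\big({\downarrow}(\infty,t)\big),\qquad O=P_\varepsilon.$$
The set $P_t$ contains no $\zeta_{t,k}$, and $P_t=P_{t0}\cup P_{t1}$ by (1). So $P$ is post-fixed. Each $P_t$ is $M_\omega^\infty$-determined by Lemma 3(a), and $o\notin O$. Hence **$P$ is small over $O$**.

Suppose A(1) holds in the model. A greatest small post-fixed predicate is unique, so there is a global one, $Q$. Regard each $Q_t$ as the ideal of those $W\in L$ that force $Q(t)$. Applying maximality at stage $O$ gives
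$$O\in Q_\varepsilon.\tag{3}$$

We show by induction on $\alpha<\kappa$ that, for all $t$,
$$W\in Q_t\ \Longrightarrow\ (\alpha,t)\notin W.\tag{4}$$

- *Zero.* The set $W$ contains no $\zeta_{t,k}$, so $(0,t)\notin W$ by the definition of $L$.
- *Successor.* Write $W=W_0\cup W_1$ with $W_i\in Q_{ti}$. Each $W_i$ omits $(\alpha,ti)$, and so omits the smaller point $(\alpha+1,t)$.
- *Limit.* The closed set $X\setminus W$ contains $(\gamma,t)$ for all $\gamma<\alpha$. One of its finitely many generators lies above cofinally many of these points, and hence above $(\alpha,t)$.

Since $Q_\varepsilon$ is $n$-bounded on $Z$ and $o\in Z$, it is $M_\beta$-determined for some $\beta<\kappa$. The set
$$W=Z\setminus\pi^{-1}\big({\downarrow}(\beta,\varepsilon)\big)$$
contains $O$ and has the same $M_\beta$-trace. By (3), $W\in Q_\varepsilon$. But $(\beta+1,\varepsilon)\in W$, contradicting (4).

So A(1) is unprovable. By Section 2, so are A(2), A(3) and A(4). ∎

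## 6. Proof of Theorem B

Every object of the free topos embeds in a finite iterated power object of $\mathbb N$. We show that a final coalgebra would be too complex for this. The forcing argument is in the tradition of Monro [16] and Shani [19].

### 6.1 Operations on a final coalgebra

Suppose $A$ is a final $F$-coalgebra in the free topos, where $F$ has a symmetry. Since $FA\cong A$, the maps $\sigma,\tau$ become operations on $A$ satisfying (S1)–(S3). The coalgebra $1\to F1$ given by $\tau$ yields a point $c=\tau(c,\dots,c)$. So Lemma 1 applies to equality on $A$.

Let $p\ge2$ be the length of the $g$-orbit of $1$. We obtain three structures.

**Constants.** The points $c_j=s^j(ec)$, for $0\le j<p$, are pairwise disjoint.

**A monomorphism $\mathrm{seq}:A^{\mathbb N}\to A$.** Write $u'$ for the tail of a sequence $u$. Finality, applied to the evident coalgebra on $A+A^{\mathbb N}$, gives a map with
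$$\mathrm{seq}\,u=\sigma(eu_0,\ \mathrm{seq}\,u',\dots,\mathrm{seq}\,u').$$
None of these arguments equals $c$, so by (S2) no value of $\mathrm{seq}$ is a value of $e$. Hence $\mathrm{seq}\,u=\mathrm{seq}\,v$ implies $u_0=v_0$ and $\mathrm{seq}\,u'=\mathrm{seq}\,v'$. By induction $u=v$.

**A cyclic operation $\mathrm{cyc}:A^{\mathbb Z/p}\to A$.** Put $\mathrm{cyc}(y)=\sigma(x)$, where $x_{g^j(1)}=ey_j$, and $x_i=sc$ outside the orbit of $1$. By (S1), $\mathrm{cyc}$ is invariant under cyclic shifts. By (S2),
$$\mathrm{cyc}(y)=\mathrm{cyc}(y')\ \Longrightarrow\ \bigvee_j\ y_0=y'_j.\tag{5}$$

Objects of the free topos are subobjects of types built from $1$, $\Omega$ and $\mathbb N$ by products and power objects [13]. Using singletons and Kuratowski pairs, we obtain a monomorphism $A\rightarrowtail\mathcal P^k(\mathbb N)$ for some $k$. Put $r=k+1$.

### 6.2 A consequence in ZF

Let $d_i=1$ for even $i$ and $d_i=0$ for odd $i$. In ZF, define sets $D_h$ with an action of $\mathbb Z/p$ as follows. Put $D_0=\mathbb Z/p$. Let $D_{h+1}$ be $D_h^\omega$ modulo translations of finitely many coordinates, with action
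$$[y]+j=[(y_i+jd_i)_i].$$

**Lemma 8.** Given $A$ as above, some formula provably in ZF defines a map $\varphi:D_r\to\mathcal P^r(\omega)$ such that $\varphi(b)\ne\varphi(b+1)$ for all $b$.

*Proof.* Let $\Xi=\omega^{\le r}$ be the tree of sequences of length at most $r$. A node $w$ has *height* $\mathrm{ht}\,w=r-|w|$, and $\Xi_w$ denotes the set of its extensions. Topologize $\Xi$ by the sets $\Xi_w$ and their complements. This gives an explicitly countable basis. Every neighbourhood of an inner node $w$ contains $\Xi_{wi}$ for all but finitely many $i$.

Interpret $A$ and its operations in $\mathrm{Sh}(\Xi)$. This interpretation is definable and needs no choice.

Sections of $\mathbb N$ over basic opens are coded by subsets of $\omega$. A section of a power object $\mathcal PB$ is a subsheaf of a restriction of $B$, so it is determined by its sections over basic opens. By induction, sections of $\mathcal P^k(\mathbb N)$ over basic opens are coded by elements of $\mathcal P^{k+1}(\omega)$. So there is a definable injection $A(\Xi)\to\mathcal P^r(\omega)$.

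It now suffices to define maps $\theta_w:D_{\mathrm{ht}\,w}\to A(\Xi_w)$ such that
$$\theta_w(b)=\theta_w(b+j)\ \Longrightarrow\ j=0.\tag{6}$$

At a leaf, put $\theta_w(j)=c_j$. Now let $w$ have height $h+1$ and let $y\in D_h^\omega$. Let $u(y)\in A(\Xi_w)^\omega=A^{\mathbb N}(\Xi_w)$ be the sequence whose $i$th term is $\theta_{wi}(y_i)$ on the clopen set $\Xi_{wi}$, and $c_0$ on its complement. Put
$$\theta_w[y]=\mathrm{cyc}\big(\mathrm{seq}\,u(y+l)\big)_{l\in\mathbb Z/p},$$
where $y+l$ adds $l$ to every term.

Translating a single coordinate $y_i$ changes nothing outside $\Xi_{wi}$. On $\Xi_{wi}$ it shifts the arguments of $\mathrm{cyc}$ cyclically. So $\theta_w$ is well defined.

Suppose $\theta_w[y]=\theta_w([y]+j)$. By (5) and the injectivity of $\mathrm{seq}$, there is an $l$ such that $u(y)=u(y+jd+l)$ on a neighbourhood of $w$. By (6) for the children of $w$, we get $jd_i+l=0$ for almost all $i$. Odd $i$ give $l=0$, and then even $i$ give $j=0$. ∎

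### 6.3 A symmetric extension

The next lemma contradicts Lemma 8 and so proves Theorem B.

**Lemma 9.** For $r\ge1$, no formula provably in ZF defines a map $\varphi:D_r\to\mathcal P^r(\omega)$ with $\varphi(b)\neq\varphi(b+1)$ for all $b$.

*Proof.* We use symmetric extensions as in [10, Chapter 5]. Force with finite partial functions $\Xi\to\mathbb Z/p$, adding a generic function $x$. The abelian group $\Gamma=(\mathbb Z/p)^\Xi$ of the ground model acts on the forcing, with $\gamma$ sending the name for $x$ to a name for $x+\gamma$. Say that $\gamma$ *fixes* a name $\dot a$ if $\Vdash\gamma\dot a=\dot a$. Write $1_v\in\Gamma$ for the unit vector at the node $v$.

Define $b_w\in D_{\mathrm{ht}\,w}$ recursively. At leaves put $b_w=x_w$. At inner nodes put
$$y_w=(b_{wi})_{i\in\omega},\qquad b_w=[y_w]+x_w.$$

Let $\Delta\le\Gamma$ consist of those $\delta$ such that, for each inner node $w$, there is a $\delta'_w$ with $\delta_{wi}=\delta'_wd_i$ for almost all $i$. Put $\delta'_w=0$ at leaves. Induction on height shows that
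$$\delta-\delta'\text{ sends the name for }b_w\text{ to a name for }b_w+\delta_w.\tag{7}$$
Indeed, it adds $\delta'_w$ to $[y_w]$ and adds $\delta_w-\delta'_w$ to $x_w$.

Let $G=\{\delta-\delta':\delta\in\Delta\}$. For finite $E\subseteq\Xi$, let $G_E$ be the subgroup given by those $\delta$ that vanish at the root and at all children of nodes in $E$. These subgroups generate a normal filter on $G$. Let $\mathfrak N\models\mathrm{ZF}$ be the resulting symmetric extension. By (7) and induction on height, it contains every $y_w$ and $b_w$.

**Claim.** Let $h\ge1$. Let $\dot a$ be a hereditarily symmetric name that is forced to lie in $\mathcal P^h(\omega)$ and is fixed by $G_E$. Then $\dot a$ is fixed by every $\gamma\in\Gamma$ supported on
$$\{v\notin E:\mathrm{ht}\,v\ge h\}.$$

We prove this by induction on $h$, in three steps.

*Step 1.* Suppose $R$ is a set of nodes of height at least $h-1$, and $1_v$ fixes $\dot a$ for all $v\in R$. We show that every $\gamma$ supported on $R$ fixes $\dot a$.

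Let $q\Vdash\dot u\in\dot a$. If $h=1$, strengthen $q$ so that $\dot u$ can be taken to be a check name, and put $E'=\emptyset$. If $h>1$, strengthen $q$ so that $\dot u$ can be taken hereditarily symmetric, forced to lie in $\mathcal P^{h-1}(\omega)$, and fixed by some $G_{E'}$.

Write $\gamma=\gamma_1+\gamma_2$, where $\gamma_1$ is the restriction of $\gamma$ to the finite set $E'\cup\operatorname{dom}q$. Then $\gamma_1$ fixes $\dot a$. Also $\gamma_2$ fixes $q$, and it fixes $\dot u$, by the induction hypothesis when $h>1$. Hence $q$ forces $\dot u\in\gamma_2\dot a=\gamma\dot a$. Thus $\Vdash\dot a\subseteq\gamma\dot a$. The same argument for $-\gamma$ gives equality.

*Step 2.* If $v$ has a parent and that parent is outside $E$, then $1_v\in G_E$. So $1_v$ fixes $\dot a$.

*Step 3.* Let $v\notin E$ have height at least $h$, and put $\delta=\sum_i d_i1_{vi}$. By Steps 1 and 2, $\delta$ fixes $\dot a$. Moreover $\delta'=1_v$, so $\delta-1_v\in G_E$. Hence $1_v$ fixes $\dot a$. One more application of Step 1 proves the Claim.

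Now suppose $\varphi$ is as in the statement. Let $\rho$ be the root. By (7), $G_\emptyset$ fixes the name for $b_\rho$, and hence the name for $\varphi^{\mathfrak N}(b_\rho)$. By the Claim with $h=r$, the element $1_\rho$ fixes the latter name too. But $1_\rho\in G$, and it sends $b_\rho$ to $b_\rho+1$. Therefore $\mathfrak N\models\varphi(b_\rho)=\varphi(b_\rho+1)$, a contradiction. ∎

## 7. The positive cases

*Proof of Corollary C.* If all $G_i$ are trivial, $F$ is polynomial and [2, 5] apply. If $r=1$, then $F1\cong1$, so $1$ is final. Otherwise, let $\sigma$ be the quotient map of a summand with $G_i\neq1$, and let $\tau$ be that of another summand. These form a symmetry, so Theorems A and B apply. ∎

The following variant of the construction in [8] shows that univalence and impredicativity together suffice.

**Proposition 10.** In $\mathsf H$, if the type of small propositions is small, then $\mathcal P_{\rm fin}$ has a final coalgebra among small sets.

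*Proof.* Let $\mathbb F$ be the type of Kuratowski-finite sets in $\mathcal U_n$. It is the image of the small type of pairs consisting of a number $k$ and an equivalence relation on $\{1,\dots,k\}$. By univalence, $\mathcal U_n$ has small identity types, so this image is small [17].

The polynomial functor $X\mapsto\sum_{A:\mathbb F}X^A$ therefore has a small final coalgebra $T$ [2]. Taking images makes the set truncation $\|T\|_0$ a $\mathcal P_{\rm fin}$-coalgebra. Every small $\mathcal P_{\rm fin}$-coalgebra lifts canonically to the polynomial functor, by sending a state to its set of successors together with the inclusion map. Hence $\|T\|_0$ is weakly final.

By hypothesis, its greatest bisimulation is small. The quotient by it is weakly final, and every bisimulation on the quotient is contained in equality. So the quotient is final. ∎

**Scope.** Theorem A is an unprovability result for $\mathsf H$ as specified above. It does not affect constructions with setoids, or theories that add these coinductive types as primitives. The corresponding question for the set theory IZF, and Swan's related question on inductive types in IZF [21], are not settled here.
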